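\documentclass[oneside,letterpaper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Prescribed Conjugate Points along Spacelike Geodesics]%
{On Prescribing the Conjugate Points along a Spacelike Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piccione and Tausk proved in \cite{PT} that every compact subset $F$ of
$\left]a,b\right]$ is the set of conjugate instants of a spacelike geodesic
$\gamma:[a,b]\to M$ in some $3$-dimensional Lorentzian manifold. We give a short
proof of this theorem: the metric is written down in terms of a function that
vanishes exactly on $F$, and the verification comes down to computing two
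$2\times2$ determinants. The same formula handles unbounded closed sets, and the
metric it defines is geodesically complete.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Conjugate points cannot accumulate along a Riemannian geodesic, nor along a causal
geodesic of a Lorentzian manifold (see \cite{BEE}). Spacelike geodesics behave
differently. Helfer \cite[Section~11]{Hel} found one whose conjugate instants fill
an interval, and Piccione and Tausk \cite[Theorem~3.4]{PT} then showed that, already
in dimension three, every compact subset of $\left]a,b\right]$ occurs as the set of
conjugate instants of a spacelike geodesic defined on $[a,b]$.

The argument of \cite{PT}, which is the only earlier proof known to us, has three
parts. First, every curve with nondegenerate derivative in a Lagrangian Grassmannian
is shown to come from a geodesic: the curve is lifted to the symplectic group, the
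resulting differential system is brought to Morse--Sturm form, and this system is
realized by a construction of Helfer. Second, a curve of symmetric $2\times2$
matrices is given on an interval $[c,b]$, $c>a$, which has nondegenerate derivative
and touches the cone of singular matrices at the prescribed instants. Third, the
corresponding curve of Lagrangians is extended to $[a,b]$ by a change of chart and
an argument in the style of convex integration, so that it starts at the right
point and acquires no further conjugate instants.

We keep from \cite{PT} the idea of a curve of matrices touching the singular cone,
and we dispense with the first and the third parts. In place of the first, we take
the inverse of the derivative of the curve as the transverse part of the metric; the
Jacobi equation can then be integrated at sight (Lemma~\ref{thm:metric}). This device
is borrowed from the classical description of plane gravitational waves in Rosen
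coordinates (see \cite{ER}, and \cite{HS} for a recent account). The third part
becomes unnecessary because of a new choice of curve, given in \eqref{eq:rho}, which
starts at the vertex of the cone and has nondegenerate derivative on the whole line.
The outcome is Theorem~\ref{thm:MAIN}, which contains the theorem of Piccione and
Tausk. Its proof relies on no result from the papers just cited.

\section{The geometric setup}
\label{sec:setup}
Smooth means $C^\infty$, and $\langle\cdot,\cdot\rangle$ is the Euclidean inner
product of $\R^2$. For a geodesic $\gamma$, we call $\gamma(t)$ {\em conjugate\/} to
$\gamma(a)$ along $\gamma$ if $t\ne a$ and some nonzero Jacobi field along $\gamma$
vanishes at both $a$ and $t$. We use two textbook facts (see \cite{ON}): in
coordinates, geodesics are the solutions of the Euler--Lagrange equations of the
energy, and Jacobi fields are the solutions of the linearization of those equations.

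\begin{lem}\label{thm:metric}
Let $\rho(t)$, $t\in\R$, be a smooth curve of real symmetric $2\times2$ matrices such
that $\rho(0)=0$ and $\det\rho'(t)<0$ for all $t$, and set $G(t)=\rho'(t)^{-1}$. Then
\begin{equation}\label{eq:metric}
g=\dd t^2+\big\langle G(t)\,\dd z,\dd z\big\rangle,\qquad(t,z)\in\R\times\R^2,
\end{equation}
is a Lorentzian metric on $\R^3$, and $\gamma(t)=(t,0)$ is a spacelike geodesic. For
$t\ne0$, the point $\gamma(t)$ is conjugate to $\gamma(0)$ along $\gamma$ iff
$\det\rho(t)=0$.
\end{lem}
\begin{proof}
The symmetric matrix $G(t)$ has negative determinant, hence one eigenvalue of each
sign, so $g$ is Lorentzian. The Euler--Lagrange equations for a curve
$s\mapsto\big(t(s),z(s)\big)$ are:
\begin{equation}\label{eq:geodesic}
\ddot t=\tfrac12\big\langle G'(t)\dot z,\dot z\big\rangle,\qquad
\frac{\dd}{\dd s}\big(G(t)\dot z\big)=0.
\end{equation}
They are satisfied by $\gamma$, and $g(\dot\gamma,\dot\gamma)=1$. Since $\dot z=0$
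along $\gamma$, the linearization of \eqref{eq:geodesic} for a field $J=(\tau,v)$
along $\gamma$ is
\[\tau''=0,\qquad(Gv')'=0.\]
In other words, $\tau'=\lambda$ and $v'=\rho'p$ for constants $\lambda\in\R$ and
$p\in\R^2$. As $\rho(0)=0$, the Jacobi fields that vanish at $0$ are exactly
\[J(t)=\big(\lambda t,\rho(t)p\big),\]
and, $\rho'$ being invertible, such a field is nonzero iff $(\lambda,p)\ne0$. It
vanishes at an instant $t\ne0$ iff $\lambda=0$ and $\rho(t)p=0$, which proves the
last assertion.
\end{proof}

\section{Geodesics with prescribed conjugate points}
\label{sec:prescribed}
We now need a curve $\rho$ as in Lemma~\ref{thm:metric} that is singular only at $0$
and on a given closed set $F$. Our starting point is the twisted cubic
$\left(\begin{smallmatrix}t&t^2\\t^2&t^3\end{smallmatrix}\right)$. It is singular for
every $t$, and the determinant of its derivative is $-t^2$, which is negative except
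at $t=0$. A single correction to the last entry will both repair the derivative at
$0$ and make the matrix invertible away from $F\cup\{0\}$.

\begin{teo}\label{thm:MAIN}
Let $F\subset\R$ be closed and let $a\in\R\setminus F$. There are a smooth Lorentzian
metric on $\R^3$ and a spacelike geodesic $\gamma:\R\to\R^3$ for which the instants
$t$ with $\gamma(t)$ conjugate to $\gamma(a)$ along $\gamma$ are exactly the elements
of $F$. In particular, if $F$ is a compact subset of $\left]a,b\right]$, then $F$ is
the set of conjugate instants of $\gamma\vert_{[a,b]}$.
\end{teo}
\begin{proof}
After a translation of the parameter we may assume that $a=0$. Take a smooth function
$f:\R\to\R$ with $f^{-1}(0)=F$ and $\vert f'\vert\le\frac12$
(Lemma~\ref{thm:zeroset} below), and put
\begin{equation}\label{eq:rho}
\rho(t)=\begin{pmatrix}t&t^2\\t^2&t^3-tf(t)^2\end{pmatrix}.
\end{equation}
Then $\rho(0)=0$ and
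\[
-\det\rho'=4t^2-\big(3t^2-f^2-2tff'\big)=t^2+f^2+2tff'
\ge t^2+f^2-\vert tf\vert\ge\tfrac12\big(t^2+f^2\big).
\]
The last expression is positive for all $t$, because $f(0)\ne0$. Thus
Lemma~\ref{thm:metric} applies. Finally,
\[\det\rho(t)=-t^2f(t)^2,\]
so an instant $t\ne0$ is conjugate iff $f(t)=0$, that is, iff $t\in F$.
\end{proof}

The existence of $f$ is a standard fact, usually attributed to Whitney; a version of
it is also used in \cite[Lemma~3.5]{PT}. We include the usual proof.

\begin{lem}\label{thm:zeroset}
Every closed set $F\subset\R$ is the zero set of a smooth function $f:\R\to\R$ with
$\vert f'\vert\le\frac12$.
\end{lem}
\begin{proof}
The open set $\R\setminus F$ is the union of a sequence $I_1,I_2,\ldots$ of bounded
open intervals, which may overlap or be empty. Let $\beta_j$ be a smooth function
that is positive on $I_j$ and zero elsewhere. Since it has compact support, we can
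multiply it by a positive constant so that $\vert\beta_j^{(i)}\vert\le2^{-j-1}$ for
$0\le i\le j$. The series $f=\sum_{j\ge1}\beta_j$ and all its termwise derivatives
then converge uniformly. Hence $f$ is smooth, it vanishes exactly on $F$, and
$\vert f'\vert\le\sum_{j\ge1}2^{-j-1}=\frac12$.
\end{proof}

Inverting $\rho'$ and writing $z=(x,y)$, we find that the metric constructed in the
proof of Theorem~\ref{thm:MAIN} is
\begin{equation}\label{eq:explicit}
g=\dd t^2+\dd x^2-\frac{(\dd y-2t\,\dd x)^2}{t^2+f(t)^2+2tf(t)f'(t)},
\end{equation}
and the geodesic is the $t$-axis.

\section{Final remarks}
\label{sec:final}

\begin{rem}\label{thm:remcomplete}
The metric \eqref{eq:explicit} is geodesically complete. Indeed, by
\eqref{eq:geodesic} and the conservation of energy, every geodesic satisfies
\[\dot z=\rho'(t)p,\qquad\dot t^{\,2}=E-\big\langle\rho'(t)p,p\big\rangle\]
for some constants $p\in\R^2$ and $E\in\R$. Since $\vert f'\vert\le\frac12$, the
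entries of $\rho'(t)$ are bounded by a multiple of $1+t^2$, so
$\vert\dot t\vert\le C(1+\vert t\vert)$ for some constant $C$. By Gronwall's
inequality, $t$ stays bounded on any bounded parameter interval. The same then holds
for $\dot t$, $\dot z$ and $z$, and therefore the geodesic extends to all of $\R$.
\end{rem}

\begin{rem}\label{thm:remconformal}
The examples produced in \cite{PT} are conformally flat, although this is not part of
the statement of the theorem there. That property comes from Helfer's construction
(\cite{Hel}; see \cite[Lemma~2.1]{PT}), which can be applied to our geodesic as well.
In a parallel frame of the normal bundle of $\gamma$, the metric becomes a constant
form $h$ of index $1$ on $\R^2$, and the Jacobi equation becomes $v''=R(t)v$ with
$R(t)$ symmetric for $h$. The conformally flat Lorentzian metric
\[e^{h(R(t)z,z)}\big(\dd t^2+h(\dd z,\dd z)\big)\]
has the $t$-axis as a spacelike geodesic, and its Euler--Lagrange equations linearize
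along this axis to $\tau''=0$, $v''=Rv$. The set of conjugate instants is thus again
$F$. We make no claim of completeness for this second metric.
\end{rem}

\begin{rem}\label{thm:remlagrangian}
In the language of \cite{PT}, the equation $(Gv')'=0$ is the symplectic differential
system $v'=\rho'\alpha$, $\alpha'=0$, and the associated curve of Lagrangians is
\[\xi(t)=\big\{(-\rho(t)p,p):p\in\R^2\big\}.\]
Lemma~\ref{thm:metric} therefore gives a direct realization of curves that remain in
one chart of the Lagrangian Grassmannian. The realization theorem
\cite[Theorem~2.8]{PT} covers also the curves that do not, and we have not reproved
it; formula \eqref{eq:rho} shows that one chart is enough to prescribe the conjugate
instants.
\end{rem}

\end{document}
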